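# TIME CHANGES, FELLER MEASURES AND THE GROUND STATE IDENTITY

Claude

*Autonomous unpublished manuscript*

We give a short proof that the jumping and killing measures of a time-changed conservative symmetric diffusion are given by its Feller measures. The whole Beurling–Deny decomposition of the trace form follows from one two-sided estimate, obtained by inserting two test functions in the ground state identity.

**1. Introduction.** Douglas [7] computed the energy of the harmonic extension $Hf$ to the unit disk $D$ of a function $f$ on the circle:

$$
\int_D|\nabla Hf|^2\,dx=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{(f(\xi)-f(\eta))^2}{4\pi(1-\cos(\xi-\eta))}\,d\xi\,d\eta. \tag{1.1}
$$

Doob [6] found a version of (1.1) on the Martin boundary, and Fukushima [11] recognized its kernel as the one introduced by Feller [8] for Markov chains.

Fukushima, He and Ying [12] interpreted (1.1) as a statement about time changes. Let $X$ be a conservative $m$-symmetric diffusion on $E$, let $F$ be a closed set and let $Y$ be the time change of $X$ onto $F$. The process killed on hitting $F$ determines a Feller measure $U$ and a supplementary Feller measure $V$. The main result of [12], Theorem 5.1, says that the jumping measure $J$ and the killing measure $k$ of $Y$ satisfy $J\ge\frac12U$ and $k\ge V$, and that

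$$
J=\tfrac12U,\qquad k=V \tag{1.2}
$$

if $m$ is an increasing limit of finite excessive measures. Its proof counts excursions by time reversal, reduces $Y$ to a Hunt process and analyzes the Lévy system of that process.

Chen, Fukushima and Ying [4] removed the condition on $m$ and allowed $X$ to have jumps and killing; see also [3], Sections 5.5 and 5.6. Theirs is the closest earlier proof, since it also computes the energy of $Hu$ directly. It represents $H(u^2)-(Hu)^2$ as a potential, applies an identity from [11] and treats the resulting remainder by martingale calculus. The strongly local part is identified separately, and a further step removes the initial assumption $m(E\setminus F)<\infty$. As reported in [4], Le Jan [16] had obtained the decomposition by potential theory when the Dirichlet space embeds continuously in $L^2$. Nonsymmetric versions appear in [14] and, by way of exit systems, in [5, 10]. Kajino and Murugan [15] gave a simple proof for the strongly local part. They also computed the jump part for uniform domains, in terms of the Naïm kernel rather than $U$.

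We work in the setting of [12] and prove (1.2) with no extra condition on $m$. Let $\Gamma[u]$ be the energy measure of $u$, with total mass $\mathcal E[u]=\mathcal E(u,u)$. Let $U_\alpha$ be the Feller measure of order $\alpha$, and let $h_\alpha(x)=E^x(e^{-\alpha T})$, where $T$ is the hitting time of $F$. We show that

$$
0\le \mathcal E[Hu]-\Gamma[u](F)-\frac12\int_{F\times F}(u(\xi)-u(\eta))^2\,dU_\alpha-\int_Fu^2\,dV\le\int_{E\setminus F}h_\alpha^2\,d\Gamma[u]. \tag{1.3}
$$

As $\alpha\to\infty$, the right-hand side vanishes by dominated convergence. This gives the local, jump and killing parts of the trace form together.

The idea behind (1.3) is that the $\alpha$-order energy of $h_\alpha w$ equals $\int h_\alpha^2\,d\Gamma[w]$ plus a term depending only on $w|_F$. Minimize over $w$ equal to $u$ on $F$. The choice $w=u$ bounds the minimum from above, and discarding the integral over $E\setminus F$ bounds it from below. The argument needs no excursions, Lévy systems or stochastic calculus, and it does not distinguish between finite and infinite $m$.

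The identity used here is the classical ground state transformation; for Dirichlet forms see [9] and [17], Section 2. The related expression $\mathcal E[gu]-\mathcal E(g,gu^2)$ is also used by Schmidt [18] to construct reflected forms. Our contribution is the estimate (1.3) and the resulting proof. The limiting formulae are those of [12] and [4].

Section 2 defines $U$ and $V$, and Section 3 states the textbook facts on Dirichlet forms that we use. Section 4 proves (1.3), and Section 5 deduces the main theorem (Theorem 5.1). Section 6 extends the formula to the extended Dirichlet space, which yields the Douglas integral of [12], Theorem 6.2. No result of [12] or [4] is used.

**2. The measures $U$, $V$ and $U_\alpha$.** Throughout, $E$ is a locally compact separable metric space and $m$ is a Radon measure with full support. We are given a regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E;m)$ whose associated process $X=(X_t,P^x)$ has continuous paths and infinite lifetime. We fix a closed set $F$ of positive capacity. These are the standing hypotheses of [12], Theorem 5.1.

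Write $G=E\setminus F$ and $T=\inf\{t>0:X_t\in F\}$. For $\alpha\ge0$ and $x\in E$, put

$$
H^\alpha f(x)=E^x\big(e^{-\alpha T}f(X_T);\,T<\infty\big),\qquad H=H^0,\qquad q=1-H1.
$$

The kernels $H^\alpha(x,\cdot)$ are carried by $F$. The killed semigroup $p_t^0b(x)=E^x(b(X_t);t<T)$ is symmetric for the pairing $\langle a,b\rangle=\int_Gab\,dm$ ([13], Lemma 4.1.3). For bounded Borel $f,g\ge0$ on $F$, the *Feller measure* and the *supplementary Feller measure* are defined by

$$
U(f\otimes g)=\lim_{t\downarrow0}\frac1t\langle Hf-p^0_tHf,Hg\rangle,\qquad V(f)=\lim_{t\downarrow0}\frac1t\langle Hf-p^0_tHf,q\rangle. \tag{2.1}
$$

For $\alpha>0$, define a measure on $F\times F$ by

$$
U_\alpha(d\xi,d\eta)=\alpha\int_GH^\alpha(x,d\xi)\,H(x,d\eta)\,m(dx).
$$

The following resolvent form of (2.1) is well known (cf. [12], Section 2). We include its proof.

LEMMA 2.1. *The limits in* (2.1) *exist in $[0,\infty]$. Moreover,*

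$$
U_\alpha(f\otimes g)=U_\alpha(g\otimes f)\uparrow U(f\otimes g)\quad(\alpha\uparrow\infty),\qquad V(f)=\alpha\langle H^\alpha f,q\rangle\quad(\alpha>0).
$$

PROOF. By the Markov property, $p_t^0Hg$ decreases in $t$ and $p_t^0q=q$. Let $b$ be $Hg$ or $q$, and put

$$
\varphi(t)=\langle Hf-p_t^0Hf,b\rangle=\int_GE^x(f(X_T);T\le t)\,b(x)\,m(dx).
$$

The symmetry of $p_t^0$ gives

$$
\varphi(t+s)=\varphi(t)+\langle Hf-p_s^0Hf,p_t^0b\rangle\le\varphi(t)+\varphi(s).
$$

So the nondecreasing function $\varphi$ is either infinite for all $t>0$, or finite with nonincreasing increments and hence concave. In both cases $\varphi(t)/t$ is nonincreasing, and it is constant when $b=q$. All assertions except symmetry now follow from Fubini's theorem, which gives

$$
\alpha\langle H^\alpha f,b\rangle=\int_0^\infty\frac{\varphi(s/\alpha)}{s/\alpha}\,se^{-s}\,ds .
$$

Finally, let $R^0=\int_0^\infty p_t^0\,dt$. The Markov property gives $Hg=H^\alpha g+\alpha R^0H^\alpha g$ on $G$. Hence $\langle H^\alpha f,Hg\rangle$ is symmetric in $f$ and $g$. □

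**3. Energy measures and the time-changed process $Y$.** We write $\mathcal E_\alpha(u,v)=\mathcal E(u,v)+\alpha\int uv\,dm$, and $Q[u]=Q(u,u)$ for any bilinear $Q$. Let $\mathcal F_b$ denote the bounded functions in $\mathcal F$, and $\mathcal C$ the continuous ones with compact support. Sets of zero capacity are called polar, and "q.e." means outside a polar set. We use four standard facts.

(A) *Extended space* ([13], Sections 1.5 and 2.1; [3], Theorem 2.3.4). The space $\mathcal F_e$ consists of the finite $m$-a.e. limits $u$ of $\mathcal E$-Cauchy sequences $u_n\in\mathcal F$, and then $\mathcal E[u_n-u]\to0$. Each $u\in\mathcal F_e$ has a quasicontinuous version, which we always use. One can choose the $u_n$ in $\mathcal C$ and converging to $u$ q.e.

(B) *Energy measures* ([13], Section 3.2 and Theorem 4.5.3). The form $\mathcal E$ is strongly local. The finite signed measures $\Gamma(u,v)=\frac12\mu_{\langle u,v\rangle}$, $u,v\in\mathcal F_e$, are symmetric and bilinear in $u,v$ and charge no polar set. They satisfy $\Gamma[u]\ge0$ and $\Gamma(u,v)(E)=\mathcal E(u,v)$. If $u_1,\dots,u_n,v\in\mathcal F_b$ and $\Phi\in C^1(\mathbb R^n)$ vanishes at $0$, then $\Phi(u_1,\dots,u_n)\in\mathcal F_b$ and

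$$
d\Gamma(\Phi(u_1,\dots,u_n),v)=\sum_i\partial_i\Phi(u_1,\dots,u_n)\,d\Gamma(u_i,v).
$$

(C) *Dirichlet principle* ([13], Theorems 4.2.1, 4.3.1 and 4.6.5). From $m$-a.e. starting point, a polar set is almost surely never hit. For $\alpha>0$ and $u\in\mathcal F$, the function $H^\alpha u$ is a quasicontinuous element of $\mathcal F$ that equals $u$ q.e. on $F$. It is $\mathcal E_\alpha$-orthogonal to all $v\in\mathcal F$ vanishing q.e. on $F$. The same holds for $\alpha=0$ with $\mathcal F_e$ in place of $\mathcal F$.

Thus $H^\alpha$ is an $\mathcal E_\alpha$-orthogonal projection, and $\mathcal E_\alpha(H^\alpha u,v)$ depends on $v$ only through $v|_F$. Also, $H^\alpha u$ minimizes $\mathcal E_\alpha$ among the functions equal to $u$ q.e. on $F$.

(D) *Time change* ([13], Theorems 6.2.1 and 3.2.1). Let $\mu$ be admissible for $F$, that is, a Radon measure charging no polar set whose support and quasisupport are $F$. Let $Y$ be the time change of $X$ by the positive continuous additive functional with Revuz measure $\mu$. The Dirichlet form of $Y$ on $L^2(F;\mu)$ is regular and is given by

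$$
\check{\mathcal F}=\mathcal F_e|_F\cap L^2(F;\mu),\qquad\check{\mathcal E}[u|_F]=\mathcal E[Hu].
$$

For $u\in\mathcal C$, its Beurling–Deny decomposition reads

$$
\mathcal E[Hu]=\check{\mathcal E}^{(c)}[u|_F]+\int_{F\times F\setminus d}(u(\xi)-u(\eta))^2\,dJ+\int_Fu^2\,dk, \tag{3.1}
$$

where $d$ is the diagonal. The form $\check{\mathcal E}^{(c)}$ is strongly local and satisfies $0\le\check{\mathcal E}^{(c)}\le\check{\mathcal E}$. The symmetric Radon measure $J$ and the Radon measure $k$ are, by definition, the *jumping measure* and the *killing measure* of $Y$.

We also need a known consequence of the chain rule, a special case of the energy image density property [2].

LEMMA 3.1. *If $v\in\mathcal F_b$ and $c\in\mathbb R$, then $\Gamma[v](\{v=c\})=0$. In particular, if $u,w\in\mathcal F_b$ agree q.e. on $F$, then $\Gamma[u]=\Gamma[w]$ on $F$.*

PROOF. The functions $v_n=n^{-1}\{\arctan(n(v-c))+\arctan(nc)\}$ satisfy $|v_n|\le|v|\wedge(\pi/n)$, so they tend to $0$ in $L^2$. Put $\psi_n=(1+n^2(v-c)^2)^{-1}$, which decreases to $1_{\{v=c\}}$. By (B),

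$$
\mathcal E[v_n-v_l]=\int(\psi_n-\psi_l)^2\,d\Gamma[v]\to0.
$$

Since $\mathcal E$ is closed, $\int\psi_n^2\,d\Gamma[v]=\mathcal E[v_n]\to0$. This proves the first assertion. For the second, take $v=u-w$ and $c=0$, and use the Cauchy–Schwarz inequality. □

**4. A two-sided estimate for the trace form.** Let $h,w\in\mathcal F_b$, let $\varepsilon\ge0$ be a constant and put $\rho=h+\varepsilon$. The chain rule gives

$$
d\Gamma[\rho w]=\rho^2d\Gamma[w]+2\rho w\,d\Gamma(h,w)+w^2d\Gamma[h]=\rho^2d\Gamma[w]+d\Gamma(h,\rho w^2).
$$

Integrating and adding the $L^2$ terms, we obtain the *ground state identity*

$$
\mathcal E_\alpha[\rho w]-\mathcal E_\alpha(h,\rho w^2)=\int_E\rho^2\,d\Gamma[w]+\alpha\varepsilon\int_E\rho w^2\,dm. \tag{4.1}
$$

Fix $\alpha>0$. The next lemma is the main step.

LEMMA 4.1. *For $u,g\in\mathcal F_b$ with $g\ge0$,*

$$
0\le\mathcal E_\alpha[H^\alpha(gu)]-\mathcal E_\alpha(H^\alpha g,gu^2)-\int_Fg^2\,d\Gamma[u]\le\int_G(H^\alpha g)^2\,d\Gamma[u]. \tag{4.2}
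$$

PROOF. Put $h=H^\alpha g$, so that $h\ge0$ and $h=g$ q.e. on $F$. By (C), and by (4.1) with $w=u$ and $\varepsilon=0$,

$$
\mathcal E_\alpha[H^\alpha(gu)]\le\mathcal E_\alpha[hu]=\mathcal E_\alpha(h,gu^2)+\int_Eh^2\,d\Gamma[u].
$$

This is the upper bound. For the lower bound, take $\varepsilon>0$ and

$$
w=\frac{H^\alpha(gu)+\varepsilon u}{h+\varepsilon}.
$$

Then $w\in\mathcal F_b$ by (B), and $w=u$ q.e. on $F$. Hence (4.1), (C) and Lemma 3.1 give

$$
\mathcal E_\alpha[H^\alpha(gu)+\varepsilon u]-\mathcal E_\alpha(h,(g+\varepsilon)u^2)\ge\int_F(h+\varepsilon)^2\,d\Gamma[w]\ge\int_Fg^2\,d\Gamma[u].
$$

Let $\varepsilon\downarrow0$. □

Conservativeness allows us to let $g$ increase to $1$.

LEMMA 4.2. *For $u\in\mathcal F_b$, the function $H^\alpha(u^2)$ is $m$-integrable and*

$$
0\le\mathcal E_\alpha[H^\alpha u]-\alpha\int_EH^\alpha(u^2)\,dm-\Gamma[u](F)\le\int_G(H^\alpha1)^2\,d\Gamma[u]. \tag{4.3}
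$$

PROOF. Take compact sets $K_n\uparrow E$ and put $g_n=\alpha R_\alpha1_{K_n}$, where $R_\alpha$ is the resolvent of $X$. Then $g_n\in\mathcal F_b$, and $\mathcal E_\alpha(g_n,v)=\alpha\int_{K_n}v\,dm$ for $v\in\mathcal F$. Since $X$ is conservative, $0\le g_n\uparrow1$. By (4.1),

$$
\mathcal E_\alpha[g_nu]=\int_Eg_n^2\,d\Gamma[u]+\alpha\int_{K_n}g_nu^2\,dm\le\mathcal E_\alpha[u].
$$

As $g_nu\to u$ in $L^2$, it follows that $g_nu\to u$ weakly in $(\mathcal F,\mathcal E_\alpha)$. The convergence is strong because the norms do not exceed the norm of the limit. Hence $\mathcal E_\alpha[H^\alpha(g_nu)]\to\mathcal E_\alpha[H^\alpha u]$. Next, since $H^\alpha$ is $\mathcal E_\alpha$-symmetric,

$$
\mathcal E_\alpha(H^\alpha g_n,g_nu^2)=\alpha\int_{K_n}H^\alpha(g_nu^2)\,dm\ \uparrow\ \alpha\int_EH^\alpha(u^2)\,dm.
$$

Take $g=g_n$ in (4.2) and let $n\to\infty$. The lower bound shows that the last integral is finite, and (4.3) follows. □

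Any compact $K\subset F$ satisfies $1_K\le u^2$ for some $u\in\mathcal C$. Since $H1+q=1$, we deduce that

$$
U_\alpha(K\times F)+V(K)=\alpha\int_GH^\alpha1_K\,dm<\infty. \tag{4.4}
$$

Likewise $H^\alpha u\in L^1(E;m)$ for all $u\in\mathcal C$. By Lemma 2.1, the Radon measures $U_\alpha$ increase with $\alpha$ on rectangles, hence on all Borel sets. Their limit is a measure on $F\times F$ that extends (2.1), and we denote it by $U$.

It remains to pass from order $\alpha$ to order $0$. This is done by a standard monotone limit (cf. [1]).

LEMMA 4.3. *For $u\in\mathcal C$,*

$$
\mathcal E_\alpha[H^\alpha u]=\mathcal E[Hu]+\alpha\int_EH^\alpha u\cdot Hu\,dm.
$$

PROOF. Put $c(\beta)=\mathcal E_\beta[H^\beta u]\ge0$. For $0<\beta<\gamma$, orthogonality gives

$$
\mathcal E_\beta[H^\gamma u-H^\beta u]=\mathcal E_\beta[H^\gamma u]-c(\beta)\le c(\gamma)-c(\beta).
$$

So $c$ is nondecreasing, and $H^\beta u$ is $\mathcal E$-Cauchy as $\beta\downarrow0$. Since $H^\beta u\to Hu$ pointwise and boundedly, $\mathcal E[H^\beta u-Hu]\to0$. Using (C) and $H^\alpha u\in L^1$, we get

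$$
\mathcal E_\alpha[H^\alpha u]=\mathcal E_\alpha(H^\alpha u,H^\beta u)\longrightarrow\mathcal E(H^\alpha u,Hu)+\alpha\int_EH^\alpha u\cdot Hu\,dm.
$$

The first term on the right equals $\mathcal E[Hu]$, again by (C). □

THEOREM 4.1. *The estimate* (1.3) *holds for all $u\in\mathcal C$ and $\alpha>0$. Consequently, for $u\in\mathcal C$,*

$$
\mathcal E[Hu]=\Gamma[u](F)+\frac12\int_{F\times F\setminus d}(u(\xi)-u(\eta))^2\,dU+\int_Fu^2\,dV. \tag{4.5}
$$

PROOF. By Lemma 4.3, the middle member of (4.3) equals $\mathcal E[Hu]-\Gamma[u](F)-I$, where

$$
I=\alpha\int_E\{H^\alpha(u^2)-H^\alpha u\cdot Hu\}\,dm.
$$

The integrand vanishes $m$-a.e. on $F$. On $G$, multiply its first term by $H1+q=1$. Lemma 2.1 then gives

$$
I=U_\alpha(u^2\otimes1)-U_\alpha(u\otimes u)+V(u^2)=\frac12\int_{F\times F}(u(\xi)-u(\eta))^2\,dU_\alpha+\int_Fu^2\,dV,
$$

where all terms are finite by (4.4). This proves (1.3).

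Since $G$ is open, $T>0$ almost surely from every point of $G$. Thus $h_\alpha=H^\alpha1\downarrow0$ on $G$ as $\alpha\to\infty$. Since $\Gamma[u]$ is finite and $U_\alpha\uparrow U$, we obtain (4.5). □

**5. The jumping and killing measures of $Y$.** The main theorem follows by comparing (4.5) with (3.1).

THEOREM 5.1. *For every admissible measure $\mu$,*

$$
J=\tfrac12U\quad\text{on }F\times F\setminus d,\qquad k=V\quad\text{on }F.
$$

*Moreover, $U(N\times F)=U(F\times N)=V(N)=0$ for every polar Borel set $N\subset F$.*

PROOF. Let $u,v\in\mathcal C$, with $v$ equal to a constant $c$ near the support of $u$. Then $\check{\mathcal E}^{(c)}(u|_F,v|_F)=0$ by strong locality. Also $\Gamma(u,v)=0$ by Lemma 3.1, because $E=\{u=0\}\cup\{v=c\}$. Write $\delta u(\xi,\eta)=u(\xi)-u(\eta)$. Polarizing (3.1) and (4.5), we find

$$
\int\delta u\,\delta v\,dJ+\int uv\,dk=\frac12\int\delta u\,\delta v\,dU+\int uv\,dV. \tag{5.1}
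$$

First take $u,v\ge0$ with disjoint supports. By symmetry, (5.1) becomes

$$
2J(u\otimes v)=U(u\otimes v)<\infty.
$$

By regularity, every nonnegative continuous function of compact support is a uniform limit of nonnegative members of $\mathcal C$ that it dominates. Hence $U$ is Radon off the diagonal and coincides there with $2J$.

Next take any $u\in\mathcal C$, and choose $v\in\mathcal C$ equal to $1$ near its support. The double integrals in (5.1) cancel, leaving $\int u\,dk=\int u\,dV$. Thus $k=V$.

The last assertion follows from (2.1), since $H1_N=0$ $m$-a.e. by (C). □

This contains all of [12], Theorem 5.1. The state space $\check F$ used there differs from $F$ by a polar set, so the vanishing of $U$ and $V$ outside it is our last assertion. The hypothesis on finite excessive measures is not needed.

**6. The Douglas integral on the extended space.** A density argument removes the restriction $u\in\mathcal C$.

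THEOREM 6.1. *Formula* (4.5) *holds for every $u\in\mathcal F_e$. If in addition $u|_F\in L^2(F;\mu)$, then*

$$
\check{\mathcal E}^{(c)}[u|_F]=\tfrac12\mu_{\langle u\rangle}(F)=\tfrac12\mu_{\langle Hu\rangle}(F). \tag{6.1}
$$

PROOF. Let $\mathcal D[u]$ be the sum of the last two terms in (4.5). By the last assertion of Theorem 5.1, it is unaffected by changing $u$ on a polar set. For $v\in\mathcal C$, we have $\mathcal D[v]\le\mathcal E[Hv]\le\mathcal E[v]$.

Given $u\in\mathcal F_e$, choose $u_n\in\mathcal C$ as in (A). Fatou's lemma gives

$$
\mathcal D[u-u_n]\le\liminf_{l\to\infty}\mathcal D[u_l-u_n]\le\mathcal E[u-u_n]\to0.
$$

The quantities $\mathcal E[H(u-u_n)]$ and $\Gamma[u-u_n](F)$ are also at most $\mathcal E[u-u_n]$. So (4.5) passes from $u_n$ to $u$.

The first equality in (6.1) holds for $u_n$ by (3.1), (4.5) and Theorem 5.1. It passes to the limit because $\check{\mathcal E}^{(c)}\le\check{\mathcal E}$. Applying it to $Hu$, which agrees with $u$ q.e. on $F$, gives the second. □

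Formula (6.1) was anticipated in [12], (6.3), and proved in [4]. The next corollary contains [12], Theorem 6.2, and does not require irreducibility.

COROLLARY 6.1. *Suppose that $m(G)<\infty$. If $u\in\mathcal F_e$ and $\mu_{\langle u\rangle}(F)=0$, then*

$$
\mathcal E(Hu,Hu)=\frac12\int_{F\times F\setminus d}(u(\xi)-u(\eta))^2\,U(d\xi,d\eta).
$$

PROOF. By Lemma 2.1, $V(F)\le\alpha\,m(G)$ for every $\alpha>0$, so $V=0$. Apply Theorem 6.1. □
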